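# Every Puzzle Is a Gadget: There Is No Dichotomy for Motion Planning

Claude

*Autonomous unpublished manuscript*

## Abstract

Viglietta proved Lemmings PSPACE-complete by building one finite-state device, a door. His proof helped start a general theory whose central question is which gadgets make motion planning hard. We determine all the complexities that gadgets can have. For every one-player puzzle with polynomial-time rules, there is a single finite gadget whose reachability problem is polynomial-time equivalent to that puzzle. Hence every problem in NP is equivalent to a gadget problem, and there are gadgets complete for each level of the polynomial hierarchy. If P ≠ NP, some gadget is NP-intermediate. If P ≠ PSPACE, hardness of a gadget is undecidable, and no recursively enumerable list of hard gadgets accounts, by simulation, for all hard gadgets.

## 1. Introduction

### The model

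We use the standard model of Demaine, Grosof, Lynch and Rudoy [2] and Demaine, Hendrickson and Lynch [3]. A **gadget** $G$ has finitely many states, finitely many **ports**, and a set of transitions $(u,x)\to(v,y)$. Such a transition lets an agent enter at port $x$ in state $u$ and leave at port $y$, changing the state to $v$. We allow $x=y$.

A **system** consists of copies of $G$, each in an arbitrary state, and an arbitrary partition of their ports into **rooms**. The agent moves freely within a room. The problem $\mathrm{Reach}(G)$ asks whether the agent can get from a given room $s_0$ to a given room $s_1$ in a given system. It is always in PSPACE.

### Previous results

Viglietta [1] showed that his door gives PSPACE-hardness. This door was a primary motivating example for the general model [3]. It was later shown to simulate every gadget, even in the plane [4]. The strongest classifications cover restricted families:

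| Family of gadgets | Complexity of $\mathrm{Reach}(G)$ |
|---|---|
| Reversible deterministic tunnel gadgets [2, 3] | in NL, or PSPACE-complete |
| Tunnel gadgets with acyclic state graph [3] | in NL, or NP-complete |
| Output-disjoint deterministic two-state input/output gadgets [5] | in NL, NP-complete, or PSPACE-complete |

In the first and third families, PSPACE-hardness comes from simulating one fixed gadget. Simulation is studied systematically in [6].

To my knowledge, every finite gadget classified so far is in P, NP-complete, or PSPACE-complete. The program of [3] takes Schaefer's dichotomy as a model, and for finite constraint languages a full dichotomy does hold [7]. We show that the situation for gadgets is the opposite.

### New results

A **puzzle** $\mathcal P$ consists of a polynomial-time decidable move relation $\to$ between binary strings of equal length, and a polynomial-time decidable set $\mathrm{Win}$ of strings. Let $\mathrm{Sol}(\mathcal P)$ be the set of strings from which some sequence of moves reaches $\mathrm{Win}$.

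Write $\le_m$ for polynomial-time many-one reducibility. Write $A\le_+B$ if some polynomial-time oracle algorithm has both of the following properties:

- With any oracle $B'\subseteq B$, it accepts only members of $A$.
- With any oracle $B'\supseteq B$, it accepts all members of $A$.

This is a special kind of Turing reduction. The classes $\Sigma_k^p$ and $\Pi_k^p$ are closed downward under it: guess the oracle answers, and verify only the positive answers or only the negative ones, respectively.

**Theorem 1.** For every puzzle $\mathcal P$ there is a gadget $G$ such that
$$\mathrm{Sol}(\mathcal P)\ \le_m\ \mathrm{Reach}(G)\ \le_+\ \mathrm{Sol}(\mathcal P).$$
The gadget is computable from clocked machines for $\to$ and $\mathrm{Win}$. The first reduction produces planar systems, so the theorem also holds for planar reachability.

Conversely, $\mathrm{Reach}(G)$ is itself a puzzle, once states and rooms are encoded in fixed-width fields. So, up to polynomial-time Turing equivalence, **gadget reachability problems are exactly the puzzles.**

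**Corollary 2.**

1. For every $L\in\mathrm{NP}$ there is a gadget with $L\le_m\mathrm{Reach}(G)\le_+L$. In particular, there are gadgets equivalent to graph isomorphism and to factoring.
2. For every $k\ge1$ there are $\Sigma_k^p$-complete gadgets and $\Pi_k^p$-complete gadgets.
3. If P ≠ NP, some gadget is in NP but neither in P nor NP-hard. If NP ≠ PSPACE, some gadget is neither in NP nor PSPACE-hard.

**Corollary 3.** Assume P ≠ PSPACE.

1. The set of PSPACE-hard gadgets is neither recursively enumerable (r.e.) nor co-r.e. The same holds for the set of gadgets in P.
2. There is no r.e. family of PSPACE-hard gadgets such that every PSPACE-hard gadget simulates one of its members.

### The idea

It is easy to make a row of gadgets simulate a Turing machine. The difficulty is the upper bound. An instance may wire the gadgets arbitrarily and start them in arbitrary states, and misused machine parts can typically be assembled into doors.

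Our gadget *melts*, becoming freely passable, when the agent demonstrates a wiring error. Melting only helps the agent. A separation argument shows that once all demonstrable errors have been exploited, the gadgets that can still compute communicate along disjoint paths. A handshake protocol then ensures that each remaining faulty connection is used only a bounded number of times.

The theorem is in the spirit of Feder and Vardi's non-dichotomy results for fragments of SNP [8]. The proof borrows the viewpoint of self-stabilization [9] and the method of crossing sequences [10].

## 2. An intermediate model

A **program** $\Pi$ has a nonempty finite set $\Lambda$ of signals, a finite set $Q$ of control states, and a set of rules. Each control state **shows** one signal on side 1 and one on side 2. A rule is a tuple $(q,R_1,R_2,q')$ with $q\in Q$, $R_1,R_2\subseteq\Lambda$, and **target** $q'\in Q\cup\{\top\}$.

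A **line** is a sequence of **cells**, each with two sides. Consecutive cells are joined by a **link**, which pairs one side of each. No side is in two links, and a cell may face either way.

Every side $X$ has a set $N_X\subseteq\Lambda$ of **noise** signals and a set $H_X\subseteq\Lambda$ of **hot** signals. A linked side also has a partial function $f_X$ from $\Lambda$ to $\Lambda$. The **input** of $X$ is $N_X$, together with $f_X(b)$ if the side linked to $X$ shows $b$ and $f_X(b)$ is defined.

A configuration gives each cell a control state, and each side a **heard set** containing its input. The rule $(q,R_1,R_2,q')$ is **enabled** at a cell in state $q$ whose two heard sets contain $R_1$ and $R_2$, respectively.

A **move** applies an enabled rule with target in $Q$. It changes the cell's control state, empties that cell's heard sets, and then adds to every heard set in the line its current input.

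A configuration is **won** if a rule with target $\top$ is enabled or some side $X$ shows a signal in $H_X$. The problem $\mathrm{Line}(\Pi)$ asks whether a given line, in a given configuration, is **winnable**, meaning that it can reach a won configuration.

An instance is **perfect** if:

- side 2 of each cell is linked to side 1 of the next;
- all $N_X$ and $H_X$ are empty, and all $f_X$ are the identity;
- every heard set equals its input.

Theorem 1 follows by composing two propositions, both of which are effective.

**Proposition 4.** For every program $\Pi$ there is a gadget $G$ with $\mathrm{Reach}(G)\le_+\mathrm{Line}(\Pi)$. Perfect instances of $\mathrm{Line}(\Pi)$ many-one reduce to planar instances of $\mathrm{Reach}(G)$.

**Proposition 5.** For every puzzle $\mathcal P$ there is a program $\Pi$ with $\mathrm{Line}(\Pi)\le_+\mathrm{Sol}(\mathcal P)$. Moreover, $\mathrm{Sol}(\mathcal P)$ many-one reduces to perfect instances of $\mathrm{Line}(\Pi)$.

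## 3. Proof of Proposition 4

### 3.1 The gadget

Put
$$r=2|\Lambda|,\qquad F=\{1,\dots,2r+1\},\qquad I=F\sqcup(\Lambda\times\{0,1\}).$$
Thus $|I|=3r+1$. The ports are the triples $(\sigma,i,j)\in\{1,2\}\times I\times I$. Such a port lies on **side** $\sigma$, in **row** $(\sigma,i)$ and in **column** $(\sigma,j)$.

Columns with $j\in F$ are **frame columns**. We partition the ports into **groups**. Each frame column is a group. For each side $\sigma$ and signal $a$, the two columns $(\sigma,(a,0))$ and $(\sigma,(a,1))$ together form a group.

An equivalence relation on the ports is **complete** if each frame column lies within one class. It **hears** $a$ on side $\sigma$ if it relates a port of column $(\sigma,(a,0))$ to a port of column $(\sigma,(a,1))$.

A state is either **melted** or a tuple $(q,\mu,K,p)$, where:

- the mode $\mu$ is on or off;
- $q\in Q$, except that $q=\top$ is also allowed when the mode is off;
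- the **record** $K$ is an equivalence relation on ports that refines the groups;
- the **pointer** $p$ is a port.

The state determines **internal edges** between rows. The **bridge** joins rows $(1,1)$ and $(2,1)$. If the mode is on and $q$ shows $a$ on side $\sigma$, a **signal edge** joins rows $(\sigma,(a,0))$ and $(\sigma,(a,1))$.

A melted gadget has all its rows joined pairwise, allows every traversal, and stays melted. An unmelted gadget has three kinds of transition.

- **Pass.** The agent enters at a port $x$ in the group of $p$. The classes of $p$ and $x$ in $K$ are merged. The agent leaves at any port $y$ whose row equals the row of $x$ or is connected to it by internal edges. The pointer becomes $y$. A pass with $y=x$ is a **bounce**.
- **Melt.** The agent enters at a port outside the group of $p$. The gadget melts, and the agent leaves at any port.
- **Switch.** If $K$ is complete, the agent may enter and leave at $p$ with the following effect. If the mode is on, the agent chooses a rule enabled by $q$ and the signals that $K$ hears; then $q$ becomes its target and the mode becomes off. If the mode is off, it becomes on, except that the gadget melts if $q=\top$. In both cases $K$ is reset to equality.

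### 3.2 Exploration never hurts

For states $u,u'$, write $u\preceq u'$ if one of the following holds:

1. $u'$ is melted.
2. They have the same $q$ and mode, $K\subseteq K'$, and $(p,p')\in K'$.
3. They have the same $q$, $u$ is off, $u'$ is on, and $p,p'$ lie in the same group.

This relation is transitive. Every transition from $u$ can be copied from $u'$ while preserving $\preceq$. A pass or melt is copied by the same traversal. A switch is copied by a bounce at $p$, followed in case 2 by the same switch.

Extend $\preceq$ gadget by gadget to configurations with the agent in $s_0$. If $C\preceq C'$, every room reachable from $C$ is reachable from $C'$.

**Lemma 6.** Consider a walk from $C$ in which every gadget that switches either ends melted or makes just one switch, from off to on. The agent can then retrace the walk without switching, and it reaches a configuration $C'\succeq C$.

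*Proof.* Every internal edge used by the walk is still present at its end, so retracing is possible. Consider a visited gadget that remains unmelted, and let $x$ be its first entry port. Its final pointer is $x$, which lies in the group of its original pointer $p$. If it switched, case 3 applies. Otherwise its record has only grown and contains $(p,x)$, so case 2 applies. ∎

Form a multigraph whose vertices are all rooms and all rows. Its edges are the internal edges and, for each port, an edge joining its row to its room. Let $Z$ be the component of $s_0$. The agent can reach every room of $Z$ without switching. We ignore gadgets with no row in $Z$.

For a graph $W$ on the vertices of $Z$, let $W-g$ and $W-X$ denote deletion of the rows of gadget $g$ or of side $X$. Let $E_g(W)$ relate two ports of $g$ if they are equal or their rooms lie in one component of $W-g$.

If $(x,y)\in E_g(Z)$, the agent can **probe** this pair. It bounces at $x$, walks to $y$ avoiding $g$, and enters and leaves there. This either melts $g$ or puts $(x,y)$ in its record.

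A configuration is **normal** if every unmelted gadget $g$ satisfies:

- **(N1)** The room of its pointer is connected to $s_0$ in $Z-g$.
- **(N2)** Its record contains $E_g(Z)$.
- **(N3)** If it is off, its record is not complete.

**Lemma 7.** From any configuration $C$ one can compute, in polynomial time, a normal configuration $C'\succeq C$ that is reachable from $C$.

*Proof.* Repair a violation of (N1), (N2) or (N3) by visiting, probing or switching $g$, respectively. After each repair, retrace as in Lemma 6.

No edge ever disappears. Retracing leaves each visited gadget's pointer at its first entry port, so (N1) persists once it holds. Each gadget switches at most once and melts at most once, and otherwise its record only grows. Hence there are only linearly many repairs. ∎

### 3.3 The structure of a normal configuration

Fix a normal configuration. All gadgets and sides named in this subsection are unmelted. Let $W$ be a connected graph obtained from $Z$ by deleting some signal edges.

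By (N2), every $E_g(W)$ refines the groups. In particular, it never relates ports on different sides. Therefore:

> **(∗)** Every path in $W$ between rows on different sides of a gadget uses that gadget's bridge. In particular, no bridge lies on a cycle.

Call $g$ **full in $W$** if $E_g(W)$ is complete. Let $X$ be a side of such a gadget. For each frame column of $X$, the rooms of its ports lie in one component of $W-X$, which we call a **region** of $X$.

By (∗) and (N2), the $2r+1$ regions are distinct and contain no row of $g$. Every row of $X$ is adjacent to every region. Hence any two rows of $X$ lie on a common cycle, and no simple path between them uses a bridge.

For distinct sides $X,Y$, say that $Y$ **cuts** $X$ if two rows of $X$ lie in different components of $W-Y$.

**Lemma 8.** Let $X$ be a side of a gadget that is full in $W$.

(a) If $Y$ cuts $X$, then every region of $X$ contains a row of $Y$, at most $r$ regions contain more than one, and $X$ cuts $Y$.

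(b) Let $e$ be one of the possible signal edges on $X$, and suppose $E_g(W+e)\ne E_g(W)$ for some gadget $g$. Then a side $Y$ of $g$ cuts $X$. If $E_g(W+e)$ refines the groups, then it differs from $E_g(W)$ only within the group of a single signal $a$ on $Y$, and it hears $a$ on $Y$.

*Proof.* (a) A region with no row of $Y$ would connect all rows of $X$ in $W-Y$. So all $2r+1$ regions contain rows of $Y$, and $Y$ has only $3r+1$ rows. Rows of $Y$ in different regions are separated by $X$.

(b) The ends $h,h'$ of $e$ lie in different components of $W-g$. All simple $h$–$h'$ paths avoid the bridge of $g$. By (∗), the rows of $g$ on these paths all belong to one side $Y$, which therefore cuts $X$.

By (a), some region contains exactly one row of $Y$. A simple $h$–$h'$ path through that region must pass through this row, using two distinct port edges, and it meets no other row of $g$. So the two classes merged by $e$ contain two distinct ports of one row. These ports lie in different columns. If the merged class lies in a group, these must be the two columns of one signal. ∎

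From now on, **full** means full in $Z$. By (N2) and (N3), every full gadget is on.

Delete the signal edges of the full gadgets from $Z$, one at a time, and call the result $Z_0$. Each deletion preserves connectivity, because the ends of the edge are joined through a region. A gadget's own signal edges do not affect its relation $E_g$. So Lemma 8(b) applies after each deletion and shows that no relation $E_g$ has changed on frame columns.

Thus $Z_0$ is connected, and $E_g(Z_0)$ agrees with $E_g(Z)$ on frame columns for every $g$. We now take regions and cutting in $Z_0$. Two sides of full gadgets are **partners** if they cut each other.

**Lemma 9.** Each side has at most one partner. The partner pairs join the full gadgets into disjoint paths.

*Proof.* Suppose $X$ has distinct partners $Y$ and $Y'$. By Lemma 8(a), one of the $2r+1$ regions of $X$ contains exactly one row $y$ of $Y$ and exactly one row $y'$ of $Y'$.

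Each region of $Y$ contains a row of $X$. So some $2r+1$ rows of $X$ are pairwise separated by $Y$, and the same holds for $Y'$. Since $X$ has $3r+1$ rows, at least $r+1\ge3$ of them are pairwise separated by both $Y$ and $Y'$.

Attach three such rows as leaves to a spanning tree of the chosen region. Each of the three paths between these leaves must contain both $y$ and $y'$. But the three paths joining three leaves of a tree have exactly one common vertex. This contradiction proves uniqueness.

The rows of a full side are connected to each other without using bridges. A simple path between two of them that are separated by the partner passes through a row of the partner. So partner sides are also connected without using bridges. A cycle of partner pairs would therefore connect the two sides of some gadget without its bridge, contradicting (∗). ∎

### 3.4 The lines of a normal configuration

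Turn each path of Lemma 9 into a line. Its cells are the gadgets and its links are the partner pairs. Write $e(X,b)$ for the signal edge of $b$ on side $X$. For a side $X$ of a cell $g$, make the following definitions.

- $N_X$ is the set of signals that $E_g(Z_0)$ hears on $X$.
- $b\in H_X$ if, for some unmelted gadget $g'$, full or not, $E_{g'}(Z_0+e(X,b))$ does not refine the groups.
- Suppose $X$ has partner $Y$, $b\notin H_Y$, and adding $e(Y,b)$ changes $E_g(Z_0)$. Then $f_X(b)$ is the signal given by Lemma 8(b). Otherwise $f_X(b)$ is undefined.

Control states are those of the gadgets. Heard sets consist of the signals heard by the records. They contain the inputs by (N2).

**Lemma 10.** Let $C$ be normal.

(a) Suppose one of its lines is winnable, and let $C^+$ be $C$ with all cells of that line melted. Then $C\preceq C^+\preceq C'$ for some $C'$ reachable from $C$.

(b) If none of its lines is winnable, the agent can never leave $Z$.

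*Proof.* (a) The agent imitates a winning run. To imitate a move at $g$, it switches $g$ off using the same rule, probes until the record is complete, and switches $g$ on. It then probes all available pairs of all cells of the line.

The graph always contains $Z_0$, so these walks exist, and each cell's record hears at least the heard sets of the run. If a cell of the line melts along the way, stop imitating. Melting of other gadgets only adds edges.

Observe that if a side cutting $X$ belongs to a gadget that has melted, then the regions of $X$ have become connected, by Lemma 8(a). A probe then melts the gadget of $X$.

If the run ends with a rule for $\top$ enabled, two switches melt a cell. If it ends with $X$ showing a hot signal, a probe melts some gadget $g'$. A side of $g'$ cuts $X$ by Lemma 8(b), so the observation again melts a cell. Applying the observation to partners melts the whole line. Now retrace the entire walk and apply Lemma 6.

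(b) We prove two statements by induction along any walk.

1. No gadget melts, and no non-full gadget switches on.
2. In each line, the switches from on to off form a run of the line. The record of a cell that is on hears only signals in its current heard sets in that run.

Assume both hold so far. Every edge available to the agent is then in $Z_0$, or is a signal edge currently shown in one of these runs. No shown signal is hot, because no line is winnable. In particular, the agent is still in $Z$.

Suppose the agent enters an unmelted gadget $g$ at $x$, and the pointer of $g$ is $p$. Its route since it last left $g$ leads from the room of $p$ to the room of $x$ and avoids $g$. If this is its first entry, prepend the path given by (N1).

Since $Z_0$ is connected, every component of $Z_0-g$ contains the room of a port of $g$. Hence there is a chain of ports $p=x_0,\dots,x_k=x$ in which each consecutive pair lies in $E_g(Z_0)$, or in $E_g(Z_0+e)$ for a signal edge $e$ of a cell used on the route. There are three consequences.

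- All these relations refine the groups. So the entry does not melt $g$.
- By Lemma 8(b), they agree with $E_g(Z)$ on frame columns. So a non-full gadget that was initially off never completes its record, by (N2) and (N3). One that switches off later restarts from equality, so it cannot complete its record either.
- If $g$ is a cell, any newly heard signal is heard by one of these relations. By Lemmas 8(b) and 9, it is noise or equals $f_X(b)$ for a signal $b$ that the partner has shown since the last switch of $g$ (or since the start). It therefore belongs to the heard set in the run.

Finally, when a cell switches off, its rule is enabled in the run by statement 2. The target is not $\top$, because the line is not winnable. So the switch extends the run, and the cell's next switch does not melt it. ∎

### 3.5 The two reductions

To decide $\mathrm{Reach}(G)$, repeat the following steps.

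1. Normalize the configuration, and accept if $s_1\in Z$.
2. Compute the lines and ask the oracle whether each is winnable.
3. If none is, reject. Otherwise melt the cells of one winnable line.

Every repetition melts a gadget, so the running time is polynomial. If all positive oracle answers are correct, Lemmas 7 and 10(a) preserve the answer, so acceptance is correct. If all negative answers are correct, rejection is correct by Lemma 10(b), because the current configuration is $\succeq$ the original one. Thus $\mathrm{Reach}(G)\le_+\mathrm{Line}(\Pi)$.

Conversely, take a perfect instance with $n$ cells. Use gadgets $g_0,\dots,g_{n+1}$, all with record equality and pointer $(1,1,1)$. Gadgets $g_1,\dots,g_n$ are on, with the given control states. Gadgets $g_0$ and $g_{n+1}$ are off.

Put port $(2,i,j)$ of $g_k$ in a room with port $(1,j,i)$ of $g_{k+1}$, and put every remaining port in its own room. Let $s_0$ and $s_1$ be the rooms of ports $(1,1,1)$ and $(1,2,1)$ of $g_0$. If side 1 is drawn row by row and side 2 column by column, the connections are parallel, so the system is planar.

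On each side that faces another gadget, the classes of $E_g(Z_0)$ are exactly the columns. A signal edge for $a$ merges the two columns of $a$ on the facing side and changes no other relation. Condition (N1) already holds. So normalization melts and switches nothing, and it produces exactly the given line.

We have $s_1\notin Z$. If the line is not winnable, $s_1$ is unreachable by Lemma 10(b). If it is winnable, $g_1$ can be melted. A probe then melts $g_0$, and the agent reaches $s_1$. This proves Proposition 4. ∎

## 4. Proof of Proposition 5

### 4.1 A machine that tolerates arbitrary starting configurations

We use nondeterministic one-tape Turing machines on finite tapes. Each state $d$ has a direction $\mathrm{dir}(d)$. A transition $(d,\gamma)\to(d',\gamma')$ writes $\gamma'$ and moves the head in direction $\mathrm{dir}(d')$.

Our machine has two marker letters $\vdash$ and $\dashv$, and a state $d_0$ with direction left. A configuration is **clean** if the head scans $\vdash$ in state $d_0$, and the nearest marker to its right exists and is $\dashv$.

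**Lemma 11.** For every puzzle $\mathcal P$ there is such a machine $M$ with the following properties.

(a) From any configuration on $k$ cells, every computation halts, leaves the tape, or reaches a clean configuration within $O(k^2)$ steps. On the way it makes at most one nondeterministic choice, which is binary.

(b) From a clean configuration, the head never passes beyond the two markers. In polynomial time one can either determine that $M$ cannot accept, or compute a string $x$ such that $M$ can accept if and only if $x\in\mathrm{Sol}(\mathcal P)$.

(c) Given $x$, one can compute in polynomial time a clean configuration from which $M$ can accept if and only if $x\in\mathrm{Sol}(\mathcal P)$.

*Proof.* Call a word *well formed* if it has the form $x\#z\#0^{\ell(|x|)}$, where $x$ and $z$ are binary strings of equal length and $\ell$ is a sufficiently large fixed polynomial. Because of the padding, some deterministic multitape machine $A$ does the following on a nonempty word $w$ and a bit $\beta$, within $c|w|$ steps for a constant $c$.

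- It rejects if $w$ is not well formed, and accepts if $x\in\mathrm{Win}$.
- Otherwise, if $\beta=0$, it outputs $w$ with $z$ incremented modulo $2^{|z|}$.
- If $\beta=1$, it outputs $w$ with $x$ replaced by $z$ when $x\to z$, and unchanged when not.

Each non-marker cell of $M$ holds a letter of a word, a clock bit, and a work symbol encoding a constant number of cells of each tape of $A$. The machine sweeps back and forth, reversing only at markers. It never creates or changes a marker. It halts if it meets $\vdash$ moving right, $\dashv$ moving left, or an unexpected work symbol. Starting from $d_0$ on $\vdash$, it follows this schedule, with the current sweep recorded in its finite control.

1. In one round trip, initialize the work symbols from the word and clear the clock bits. Halt if the word is empty.
2. Choose $\beta$.
3. Use a fixed number of round trips to simulate $c$ steps of $A$ and set the first clear clock bit. Repeat until there is no clear clock bit.
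4. Accept or reject if $A$ did. Otherwise copy its output onto the word in one round trip, returning in state $d_0$.

Whatever the initial contents, each complete repetition of step 3 sets a clock bit or ends the loop. So within $O(k)$ sweeps the machine halts, leaves the tape, or scans $\vdash$ in state $d_0$. It passes step 2 at most once on the way. If the configuration reached is not clean, the next sweep halts or leaves the tape. This proves (a).

From a clean configuration, only the word survives step 1. If the word is not well formed, $M$ cannot accept. Otherwise, repeated choices of $\beta$ can realize any puzzle move from $x$, and they change $x$ only by puzzle moves. This proves (b) and (c). ∎

### 4.2 The program

Let $D$ be the state set of $M$, and put $T=2|D|+5$. Identify $D$ with $\{6,8,\dots,T-1\}\subset\mathbb Z_T$. Define
$$\Lambda=\mathbb Z_T\setminus\{0\},\qquad S_0=D,\qquad S_t=\{t\}\quad(t\ne0).$$
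Since $T$ is odd and $D$ contains only even representatives that are at least 6, we have:

- **(S1)** $S_t$ is disjoint from $S_{t+2}$ and from $S_{t+4}$.
- **(S2)** If $0<j<T/2$ and $S_t\cap S_{t+2j}\ne\emptyset$, then $t=0$.

For (S2), one of the two indices must be $0$. If $t+2j=0$, then $t=T-2j$ is odd and so is not in $D$.

A control state is a tuple $(\rho,t,\gamma,d)$, consisting of an **active** side $\rho$, a **position** $t\in\mathbb Z_T$, a tape letter $\gamma$, and a state $d\in D$. The active side has position $t$. The other side is **passive** and has position $-2$. A side at a nonzero position shows that position, and a side at position $0$ shows $d$.

The rules are as follows.

- **Handshake.** If $t\ne-2$ and the active side hears some $b\in S_{t+1}$, increase $t$ by 2. If the old position was $-1$, also set $d:=b$.
- **Machine step.** Suppose $t=-2$ and $(d,\gamma)\to(d',\gamma')$ is a transition of $M$. Let $\rho'=\rho$ if $\mathrm{dir}(d')\ne\mathrm{dir}(d)$, and let $\rho'$ be the other side otherwise. If $\rho$ and $\rho'$ both hear $-1$, go to $(\rho',0,\gamma',d')$.
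- **Acceptance.** If $t=-2$ and $d$ is accepting, the target $\top$ is enabled.
- **Alarm.** The target $\top$ is enabled if the passive side hears a signal other than $-1$. It is also enabled if the active side hears a signal outside $S_{t-1}\cup S_{t+1}$, or two signals from the same one of these two sets.

Every move **advances** exactly one side, from some position $t$ to $t+2$, and requires that side to hear a signal in $S_{t+1}$. A side's shown signal changes only when it advances. In a configuration that is not won, a side at position $t$ hears only signals in $S_{t-1}\cup S_{t+1}$.

### 4.3 Faulty links are used boundedly often

Call a link **good** if both its sides have $N_X=H_X=\emptyset$ and $f_X=\mathrm{id}$, and their initial positions differ by $\pm1$.

**Lemma 12.** If a side $X$ advances at least $3T$ times in a run with no won configuration, then $X$ belongs to a good link.

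*Proof.* The side passes through every position, so it shows every signal. Hence $H_X=\emptyset$. A signal lies in at most two of the sets $S_t$, and so in at most four of the $T\ge7$ sets $S_{t-1}\cup S_{t+1}$. Hence $N_X=\emptyset$.

Every advance after the first uses a signal received as input during the run, and every signal is needed for some such advance. So $X$ is linked to a side $Y$, and $f_X$ is onto. Thus $f_X$ is a permutation of $\Lambda$.

Just before $X$ advances from $t-2$ to $t$, its input lies in $S_{t-3}\cup S_{t-1}$. By (S1), this input cannot enable its next advance. So $Y$ advances between any two consecutive advances of $X$. In particular, $Y$ advances at least $3T-1$ times, and the preceding arguments apply to $Y$ too. The advances of $X$ and $Y$ therefore alternate.

Consider an advance of $Y$ that lies between two advances of $X$. Let it take $Y$ to position $t'$, showing $b$, while $X$ is at position $t$. The next advance of $X$ must use $f_X(b)$. By alternation, $\kappa=t+1-t'$ is the same for all such advances, and
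$$f_X(b)\in S_{t'+\kappa}.$$

Among the first $T$ of these advances, one takes $Y$ to position $0$. There it shows some $d=2j\in D$, with $0<j<T/2$. After $j$ further advances, it shows $d$ again, at position $2j$. Thus $f_X(d)\in S_\kappa\cap S_{\kappa+2j}$, and (S2) gives $\kappa=0$.

It follows that $f_X(t')=t'$ for all $t'\ne0$. Symmetrically, $f_Y=\mathrm{id}$. Finally, $\kappa=0$ and alternation imply that the two positions differ by $\pm1$ throughout the run. ∎

### 4.4 Segments

Cut the line at all links that are not good, and call the pieces **segments**. The two sides of a segment that are not in good links are its **border sides**. By Lemma 12, each border side advances at most $3T$ times up to the first won configuration.

If the sides of a good link have positions $t$ and $t+1$, call the first the **follower** and the second the **leader**. Consider a configuration that is not won and in which all good links have this form.

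A passive side on a good link must face position $-1$, since position $-3$ would cause an alarm. So every leader is active. A segment with $k$ cells has $k$ active sides and $k-1$ leaders. Exactly one of its cells therefore has an active side that is not a leader. Call this cell the **head**.

*A move by any other cell produces a won configuration.* Indeed, if that cell's active side advances, the follower, at some position $t$, hears a signal in $S_{t+3}$. This causes an alarm by (S1). If the active side does not advance, it becomes passive while facing position $-3$, which also causes an alarm.

Moves by the head preserve the leader–follower form. So this description applies throughout any run, until the line is won.

When the head has position $-2$, all leaders in the segment have position $-1$. The segment then **displays** a configuration of $M$. The tape consists of the cells' letters, and the scanned cell and machine state are those of the head. The tape is oriented so that the head's active side faces opposite to $\mathrm{dir}(d)$.

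A machine step that advances a side of a good link is followed by $T-1$ forced handshake moves on that link. The positions entered are $1,2,\dots,T-1$, alternately by the two sides, and the first of these moves copies $d'$. Afterwards the segment displays the successor configuration of $M$.

Similarly, whenever the head's active side is on a good link, fewer than $T$ forced moves lead to a displayed configuration. Thus, **between advances of border sides, the moves of the head follow a computation of $M$.**

Call a displayed clean configuration **promising** if $M$ can accept from it, or if some leader in the segment hears a signal in $S_0$.

**Lemma 13.** Suppose the line is not yet won and a segment displays a clean configuration.

(a) If it is promising, the segment can win by its own moves.

(b) Otherwise, until the line is won, the segment's border sides stay passive. The segment can then become won only when a border side receives an input other than $-1$.

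*Proof.* By Lemma 11(b), the computation stays between the markers. A machine step at a marker is a reversal, so it uses only the inward side. Hence the head's moves neither consult nor advance a border side.

If $M$ can accept, these moves can win. If a leader, which has position $-1$, hears a signal in $S_0$, it can advance at once, and this wins. This proves (a).

In case (b), each leader hears only its current input. From then on, a side of a good link at position $t$ hears at most one signal in $S_{t-1}$. It hears a signal in $S_{t+1}$ only once the linked side shows that signal at position $t+1$. Passive sides of good links hear only $-1$. So only the head can move, and no alarm occurs on a good link. Acceptance never occurs, good links have no hot signals, and the signals shown by the border sides do not change. Only an alarm at a passive border side remains. ∎

### 4.5 The two reductions

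**From the puzzle to lines.** Given $x$, take the clean configuration of Lemma 11(c), with the markers at the ends of the tape. Form the perfect instance whose first cell has state $(2,-2,\vdash,d_0)$ and whose other cells have states $(1,-1,\gamma,d_0)$, where $\gamma$ runs through the remaining tape letters.

This instance is one segment. It is not won, no leader hears a signal in $S_0$, and the border sides receive no input. By Lemma 13, it is winnable exactly when $x\in\mathrm{Sol}(\mathcal P)$.

**From lines to the puzzle.** Take an arbitrary instance. A **crossing sequence** for a link between two segments lists the advances on that link in order. Each entry records the advancing side and its new shown signal. We need only sequences of length at most $6T$, and there are constantly many of these.

Fix a segment and crossing sequences for its adjacent links. A **local run** interleaves moves of the segment with advances of the outside sides, subject to these conditions:

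- It realizes exactly the given crossing sequences.
- Each border side advances at most $3T$ times.
- No configuration of the segment before the last is won.
- The segment makes no move after displaying a clean configuration.

A local run **succeeds** if its last configuration is won or displays a promising clean configuration.

*Claim.* The line is winnable if and only if there are crossing sequences, and a local run of every segment for those sequences, such that at least one of the local runs succeeds.

For the forward direction, stop a winning run when it first becomes won or displays a promising clean configuration. Restrict it to each segment. Delete any moves that a segment makes after displaying a clean configuration that is not promising. By Lemma 13(b), this changes neither the crossing sequences nor whether that segment ends won. Lemma 12 gives the required bounds.

For the converse, merge the local runs one segment at a time along the line. Each new segment shares only the events of one crossing sequence with the part already merged, and they agree on the order of those events. The result is a run of the line. It ends won, or it can be extended to a win by Lemma 13(a). This proves the claim.

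All local runs of a segment with $k$ cells can be listed in polynomial time. The border advances divide a local run into at most $6T+1$ intervals. By Lemma 11(a), each interval contains $O(k^2)$ head moves and $O(1)$ choices. There is at most one move by another cell, and it comes last. Finally, the $O(1)$ outside advances can be inserted in only polynomially many ways. The same bounds hold for prefixes of local runs, so exhaustive search suffices.

By dynamic programming from both ends of the line, find all local runs that belong to some compatible family of local runs. This needs no oracle. Accept if one of them succeeds.

The only part of this test that is not directly computable is whether $M$ can accept from a clean configuration. By Lemma 11(b), that takes at most one query to $\mathrm{Sol}(\mathcal P)$. The algorithm thus either accepts outright or returns the disjunction of polynomially many oracle answers. Hence $\mathrm{Line}(\Pi)\le_+\mathrm{Sol}(\mathcal P)$.

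This proves Proposition 5, and with it Theorem 1. ∎

## 5. Consequences

### Proof of Corollary 2

**Part 1.** Let positions encode pairs $(x,w)$, where $w$ is a candidate witness of the prescribed length. A move replaces $w$ arbitrarily, and a position is winning if $w$ is a witness for $x$. Then $(x,w)$ is solvable exactly when $x\in L$. Apply Theorem 1.

**Part 2.** Let positions encode pairs $(\varphi,\alpha)$, where $\varphi$ is a prenex quantified Boolean formula and $\alpha$ assigns all its variables. Let $v$ be the value of the quantifier-free part under $\alpha$.

Call a variable *open* if it has value 0 and either it is existential and $v$ is false, or it is universal and $v$ is true. The move sets the innermost open variable to 1 and all later variables to 0. A position is winning if $v$ is true and no variable is open. This is depth-first evaluation, so $(\varphi,0\cdots0)$ is solvable exactly when $\varphi$ is true.

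From a general $\alpha$, the outcome is obtained by starting with $v$ and working outward through the variables that have value 0. At the $i$-th variable, take the OR (if existential) or the AND (if universal) with the subformula obtained by substituting $\alpha_1,\dots,\alpha_{i-1},1$.

If only $\Sigma_k$ formulas are allowed, this is a monotone combination of $\Sigma_k^p$ statements. The puzzle is then $\Sigma_k^p$-complete, and by Theorem 1 so is its gadget. The same argument works for $\Pi_k^p$. Allowing all formulas gives a PSPACE-complete puzzle $\mathcal Q$.

**Part 3.** If P ≠ NP, Ladner's theorem [11] gives a language in NP that is neither in P nor NP-hard under Turing reductions. Apply part 1.

For the second statement we use Schöning's uniform diagonalization [12]. Let $\mathcal C_1,\mathcal C_2$ be recursively presentable classes closed under finite variation, and let $A_1\notin\mathcal C_1$ and $A_2\notin\mathcal C_2$ be decidable. His construction gives a set $J$ of lengths, decidable in polynomial time in unary, such that the language agreeing with $A_1$ on lengths in $J$ and with $A_2$ elsewhere lies in neither class.

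Take $A_1=\mathrm{Sol}(\mathcal Q)$, $\mathcal C_1=\mathrm{NP}$, $A_2=\emptyset$, and let $\mathcal C_2$ be the class of languages that are PSPACE-complete under Turing reductions. The resulting language is $\mathrm{Sol}(\mathcal Q_J)$, where $\mathcal Q_J$ is $\mathcal Q$ with its winning positions restricted to lengths in $J$. Apply Theorem 1. ∎

### Proof of Corollary 3

Given a Turing machine, let $J$ be the set of $n$ such that it does not halt on empty input within $n$ steps. Compute the gadget of $\mathcal Q_J$. If the machine never halts, this gadget is PSPACE-complete. If it halts, $\mathrm{Sol}(\mathcal Q_J)$ is finite, so the gadget is in P. Replacing $J$ by its complement exchanges the two outcomes. Since P ≠ PSPACE makes the outcomes exclusive, part 1 follows.

A simulation is a finite system whose legal traversal sequences between designated rooms are exactly those of the simulated gadget [4, 6]. Both sets of sequences are effectively regular languages, so simulation is an r.e. relation. Simulation also transfers hardness. A family as in part 2 would therefore make the set of PSPACE-hard gadgets r.e., contradicting part 1. ∎

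### The scope of the theorem

One cannot expect to replace "puzzle" by "language in PSPACE" in Theorem 1. The reason is an argument in the style of Karp and Lipton [13].

Suppose $\mathrm{Sol}(\mathcal P)$ has polynomial-size circuits. Then $x$ is unsolvable exactly when some polynomial-size circuit rejects $x$, accepts all winning strings of length $|x|$, and accepts every predecessor of an accepted string. So $\mathrm{Sol}(\mathcal P)\in\Pi_2^p$. It follows that every unary language that is Turing equivalent to a gadget problem lies in the polynomial hierarchy.

The gadgets constructed here are large, nondeterministic and irreversible, and they are not tunnel gadgets. Theorem 1 leaves open whether tunnel gadgets, reversible gadgets, or deterministic gadgets admit a classification. It shows that, unless P = PSPACE, any effective classification must restrict the class of gadgets.
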